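\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title[Optimal convex domains for Neumann eigenvalues]{An elementary proof of the existence of optimal convex domains for Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogosel, Henrot and Michetti proved that, for $k\geq2$, the Neumann eigenvalue $\mu_k$ has a minimizer among plane convex domains of given diameter. We give a short proof in which thin domains are excluded by the Cauchy--Schwarz inequality on inscribed trapezoids. It needs neither a limit Sturm--Liouville problem nor the inequalities of Payne--Weinberger and P\'olya. We also give short direct proofs of their existence theorems under a perimeter constraint.
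\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal K_d$ be the family of nonempty, bounded, open and convex subsets of $\RR^d$. For $\Om\in\mathcal K_d$ we write $D(\Om)$ for the diameter, $P(\Om)$ for the perimeter, and $0=\mu_0(\Om)<\mu_1(\Om)\leq\mu_2(\Om)\leq\dots$ for the eigenvalues of
\[
\begin{cases}
-\Delta u=\mu u&\text{in }\Om,\\
\partial_nu=0&\text{on }\partial\Om.
\end{cases}
\]
Bogosel, Henrot and Michetti \cite{BHM} studied the extrema of the scale invariant products $D^2\mu_k$ and $P^{2/(d-1)}\mu_k$. Our main purpose is a simpler proof of the first of their results below. We prove the other four as well.
\begin{itemize}
\item (Theorem \ref{t:D}) For $k\geq2$, $D^2\mu_k$ has a minimizer in $\mathcal K_2$.
\item (Theorem \ref{t:Pmin}) For $k\geq2$, $P^2\mu_k$ has a minimizer in $\mathcal K_2$.
\item (Theorem \ref{t:Pmax}) For $k\geq1$, $P^2\mu_k$ has a maximizer in $\mathcal K_2$.
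\item (Theorem \ref{t:P3}) $P\mu_1$ has a maximizer in $\mathcal K_3$.
\item (Theorem \ref{t:no}) For $d\geq3$ and $k\geq1$, $P^{2/(d-1)}\mu_k$ has no minimizer in $\mathcal K_d$.
\end{itemize}

The difficulty in Theorem \ref{t:D} is that a minimizing sequence might collapse to a segment. In \cite{BHM} one shows that $\liminf D^2\mu_k\geq k^2\pi^2$ along such a sequence. This is done by passing to a weighted Sturm--Liouville problem with uniformly bounded extension operators, and then minimizing over the weight with nodal theory and the Payne--Weinberger inequality $D^2\mu_1\geq\pi^2$ of \cite{PW}.

The shortest earlier argument known to us is that of Cavallina, Funano, Henrot, Lemenant, Lucardesi and Sakaguchi \cite[Theorem 2.4]{CFHLLS}. It is written for an inclusion constraint but carries over: one cuts the domain into $k$ slices and applies the Payne--Weinberger inequality to each. The work is then done by that inequality, whose proof combines a decomposition into needles with a sharp Sturm--Liouville estimate. The usual elementary Poincar\'e inequality, $D^2\mu_1\geq1/2$ (see \cite[Lemma 3.1]{Hu2}), is too weak to take its place. Both \cite{BHM} and \cite{CFHLLS} also quote a theorem on spectral continuity, and P\'olya's theorem on tiling domains \cite{Polya}.

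We keep the outline of these proofs, which is compactness followed by comparison with an explicit domain, but we use none of the three quoted theorems. The point is that no sharp inequality is needed. The square satisfies $D^2\mu_k<5k^2$, so the bound $16k^2/3$ for collapsing domains is enough. To obtain it, we ask the test function to have mean zero on $k$ equally spaced chords, and we join every other chord to the nearest of them by a trapezoid. By convexity the trapezoid lies in the domain, its sides are almost horizontal, and its width at most doubles. The Cauchy--Schwarz inequality then gives the bound.

Averaging over cross-sections is a standard tool for thin convex domains. It has been used to compare their spectrum with that of a weighted segment; see Jerison \cite{Jer}, Wang and Xu \cite{WX}, and Hu \cite{Hu1,Hu2}. The continuity of $\mu_k$ on $\mathcal K_d$ is also well known, see Ross \cite{Ross}, and we include a proof of a few lines for completeness.

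Section \ref{s:D} contains the entire proof of Theorem \ref{t:D}. Section \ref{s:P} deals with the perimeter. Besides the min--max principle and one-dimensional inequalities, we take for granted only textbook facts on convex sets \cite{Sch}, which are recalled where they are used.

\section{Existence of optimal shapes: the diameter}\label{s:D}

Call $\Om\in\mathcal K_d$ \emph{normalized} if $D(\Om)=1$ and $0,e_1\in\overline\Om$. Its projection on the first axis is then $(0,1)$. Our functionals are invariant under similarities, so a minimizing or maximizing sequence $\Om_n$ can be taken normalized. By the Blaschke selection theorem we may assume that $\overline\Om_n$ converges in the Hausdorff metric to a compact convex set $K$ of diameter $1$. There are two cases.
\begin{itemize}
\item $K$ has nonempty interior. This interior is then an optimal domain, because $D$, $P$ and, by Lemma \ref{l:cont} below, $\mu_k$ are continuous.
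\item $K$ has empty interior, and we say that the sequence \emph{collapses}. In the plane this means that $K$ is the segment $[0,e_1]$.
\end{itemize}

Let $k\geq1$ and write $\|\cdot\|_\Om$ for the norm of $L^2(\Om)$. Polynomials are dense in $H^1(\Om)$, so the min--max principle reads
\begin{equation}\label{e:minmax}
\sigma_k(\Om):=\mu_k(\Om)^{-1/2}=\sup_V\ \min_{0\neq u\in V}\frac{\|u\|_\Om}{\|\nabla u\|_\Om},
\end{equation}
where $V$ runs over the $(k+1)$-dimensional spaces of polynomials and the quotient is $+\infty$ for constants. In particular, $1/\mu_k(\Om)\leq C$ as soon as $\|u\|_\Om^2\leq C\|\nabla u\|_\Om^2$ for all polynomials annihilated by $k$ given linear forms.

\begin{lemma}\label{l:cont}
If $\Om_n,\Om\in\mathcal K_d$ and $\overline\Om_n\to\overline\Om$, then $\mu_k(\Om_n)\to\mu_k(\Om)$.
\end{lemma}

\begin{proof}
Suppose first that $A,B\in\mathcal K_d$ and $0\in tA\subset B\subset A$, with $0<t<1$. Taking norms in $L^2(A)$ in the identity $u(z)=u(tz)+\int_t^1z\cdot\nabla u(sz)\,ds$ gives
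\[
t^{d/2}\|u\|_A\leq\|u\|_B+(1-t)D(A)\|\nabla u\|_A .
\]
Dividing by $\|\nabla u\|_A\geq\|\nabla u\|_B$ and using \eqref{e:minmax}, we get
\[
t^{d/2}\sigma_k(A)\leq\sigma_k(B)+(1-t)D(A).
\]
Now put the origin in $\Om$. The support functions converge uniformly to a positive limit, so $t^2\Om\subset t\Om_n\subset\Om$ for large $n$. Hence $t^d\sigma_k(\Om)\leq t\sigma_k(\Om_n)+(1-t^2)D(\Om)$, and likewise with $\Om$ and $\Om_n$ exchanged. Let $n\to\infty$ and then $t\to1$.
\end{proof}

A normalized plane domain has the form
\[
\Om=\{(x,y):0<x<1,\ f(x)<y<g(x)\},
\]
with $f$ convex and $g$ concave. Let $h=g-f$, and let $w$ be the length of the projection of $\Om$ on the vertical axis. Thus $w\to0$ along a collapsing sequence. For a polynomial $u$, define its mean and its energy on the chord above $x$ by
\[
m(x)=\frac1{h(x)}\int_{f(x)}^{g(x)}u\,dy,\qquad E(x)=\int_{f(x)}^{g(x)}|\nabla u|^2\,dy .
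\]
On this chord $|u-m|\leq\int|\partial_yu|\,dy\leq\sqrt{hE}$, so that
\begin{equation}\label{e:vert}
\|u\|_\Om^2=\int_0^1hm^2+\|u-m\|_\Om^2\leq\int_0^1hm^2+w^2\|\nabla u\|_\Om^2 .
\end{equation}
Since the difference quotients of a concave function decrease, every concave $\varphi\geq0$ on $(0,1)$ satisfies
\begin{equation}\label{e:conc}
-\frac{\varphi(c)}{1-c}\leq\frac{\varphi(t)-\varphi(c)}{t-c}\leq\frac{\varphi(c)}c\qquad(t\neq c).
\end{equation}
This applies to $h$, $g-\inf f$ and $\sup g-f$, which take values in $[0,w]$.

\begin{lemma}\label{l:trap}
If $\Om\in\mathcal K_2$ is normalized, then
\[
\frac1{\mu_k(\Om)}\leq\frac3{16k^2}+2w^2 .
\]
\end{lemma}

\begin{proof}
Let $a=1/(2k)$, and impose on $u$ the $k$ conditions
\[
m(a)=m(3a)=\dots=m(1-a)=0 .
\]
Divide $(0,1)$ into $2k$ intervals of length $a$. Let $J$ be one of them, let $c$ be its endpoint in the list $a,3a,\dots,1-a$, and let $t$ be an interior point of $J$.

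The chords above $c$ and $t$ span a trapezoid $\{\alpha(x)<y<\beta(x)\}\subset\Om$, where $\alpha,\beta$ are affine and $x$ lies between $c$ and $t$. As $a\leq c\leq1-a$, inequality \eqref{e:conc} gives
\[
h(t)\leq2h(c),\qquad|\alpha'|,|\beta'|\leq p:=w/a .
\]
The mean of $u$ on the chords of the trapezoid,
\[
M(x)=\int_0^1u\big(x,(1-s)\alpha(x)+s\beta(x)\big)\,ds,
\]
goes from $M(c)=0$ to $M(t)=m(t)$. Differentiating under the integral and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{e:der}
(M')^2\leq(1+p^2)\,\frac{E}{\beta-\alpha}.
\end{equation}
The function $1/(\beta-\alpha)$ is convex, so its mean between $c$ and $t$ is at most $\frac1{2h(c)}+\frac1{2h(t)}\leq\frac3{2h(t)}$. By the Cauchy--Schwarz inequality again,
\[
h(t)m(t)^2=h(t)\Big(\int_c^tM'\Big)^2\leq\frac32(1+p^2)\,|t-c|\int_JE .
\]
Integrating over $t\in J$ and summing over $J$ yields
\[
\int_0^1hm^2\leq\frac34(a^2+w^2)\|\nabla u\|_\Om^2 ,
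\]
and \eqref{e:vert} completes the proof.
\end{proof}

\begin{theorem}\label{t:D}
For every $k\geq2$, the functional $D^2\mu_k$ attains its infimum on $\mathcal K_2$.
\end{theorem}

\begin{proof}
The eigenvalues of the unit square $Q$ are $\pi^2(i^2+j^2)$, with integers $i,j\geq0$. Take the pair $(0,0)$, the pairs $(i,0)$ and $(0,i)$ with $1\leq i\leq k/2$, and also $(1,1)$ if $k$ is odd. These $k+1$ pairs show that
\begin{equation}\label{e:square}
\mu_k(Q)\leq\frac{\pi^2k^2}4\qquad(k\geq2).
\end{equation}
So the infimum is at most $2\mu_k(Q)<5k^2$. If a minimizing sequence collapsed, the infimum would be at least $16k^2/3$ by Lemma \ref{l:trap}. Hence it does not collapse, and the interior of its limit is a minimizer.
\end{proof}

\section{Existence of optimal shapes: the perimeter}\label{s:P}

For the perimeter the comparison with the square is much tighter, and we need the sharp leading constant in Lemma \ref{l:trap}. We obtain it, together with an upper bound, from the classical substitution by $\sqrt h$, which is the one used in \cite{PW}. In both cases concavity enters through the following consequence of integration by parts: if $b$ is nonincreasing on $(0,1)$ and $\psi\geq0$ is Lipschitz with compact support in $(0,1)$, then
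\begin{equation}\label{e:sign}
\int_0^1b\,\psi'\geq0 .
\end{equation}
The steep ends of the domain are controlled by Hardy's inequality, as in \cite{Hu2} and, for $\mu_1$, in \cite{LSW}. With a larger constant in place of $5$, the next lemma also follows by combining \cite[Theorem 2.1]{Hu2} with \cite[Lemma 2.3]{BHM}.

\begin{lemma}\label{l:low}
If $\Om\in\mathcal K_2$ is normalized, then $1/\mu_k(\Om)\leq(k\pi)^{-2}+5w^2$.
\end{lemma}

\begin{proof}
Let $O$ be the union of the $k$ intervals $(\frac{j-1}k,\frac jk)$, and impose on $u$ that $\int hm=0$ over each of them. Put $\delta(x)=\min(x,1-x)$. By \eqref{e:conc} we have $|f'|,|g'|\leq w/\delta$. The computation \eqref{e:der}, with $\alpha=f$ and $\beta=g$, therefore gives $h\,(m')^2\leq(1+w^2/\delta^2)E$ almost everywhere.

Let $G\in C_c^\infty(O)$ and $v=G/\sqrt h$. The function $b=h'/(2h)$ is nonincreasing, since $\log h$ is concave. Hence, by \eqref{e:sign},
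\[
\int_0^1\frac{(G')^2}h=\int_0^1(v'+bv)^2\geq\int_0^1(v')^2+\int_0^1b\,(v^2)'\geq\int_0^1(v')^2 .
\]
As $v$ vanishes at all the points $j/k$, Wirtinger's inequality gives $\int v^2\leq(k\pi)^{-2}\int(v')^2$, and Hardy's inequality gives $\int v^2/\delta^2\leq4\int(v')^2$. With $C=(k\pi)^{-2}+4w^2$, it follows that
\begin{align*}
\Big(\int_0^1mG'\Big)^2=\Big(\int_0^1\sqrt h\,m'v\Big)^2
&\leq\|\nabla u\|_\Om^2\int_0^1\Big(1+\frac{w^2}{\delta^2}\Big)v^2\\
&\leq C\|\nabla u\|_\Om^2\int_0^1\frac{(G')^2}h .
\end{align*}
In $L^2(h\,dx)$, a function orthogonal to all the $G'/h$ is constant on each interval of $O$, and so it is orthogonal to $m$. We may thus let $G'/h\to m$ in this space, which gives $\int_0^1hm^2\leq C\|\nabla u\|_\Om^2$. We conclude by \eqref{e:vert}.
\end{proof}

The next bound is contained in the sharp estimates of Kr\"oger \cite{Kr}; see also \cite{HM}. The form we need has a direct proof.

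\begin{lemma}\label{l:up}
If $d\in\{2,3\}$ and $\Om\in\mathcal K_d$ is normalized, then $\mu_k(\Om)\leq(k+1)^2\pi^2$.
\end{lemma}

\begin{proof}
Let $r(x)$ be the square root of the $(d-1)$-dimensional measure of the section $\Om\cap\{x_1=x\}$. It is concave on $(0,1)$: for $d=2$ because $r^2$ is concave, and for $d=3$ by the Brunn--Minkowski inequality. For $v\in C_c^\infty(0,1)$, the Lipschitz function $u=v(x_1)/r(x_1)$ satisfies $\|u\|_\Om^2=\int_0^1v^2$ and, by \eqref{e:sign},
\[
\|\nabla u\|_\Om^2=\int_0^1\Big(v'-\frac{r'v}r\Big)^2=\int_0^1(v')^2-\int_0^1r'\Big(\frac{v^2}r\Big)'\leq\int_0^1(v')^2 .
\]
By the min--max principle in $H^1(\Om)$, $\mu_k(\Om)$ is at most the $(k+1)$-th Dirichlet eigenvalue of $(0,1)$.
\end{proof}

In dimension three we test with coordinate functions, as is done in \cite{BHM}. There the resulting moment problem is solved exactly, by symmetrization and optimality conditions for the concavity constraint. Once more a rough bound is enough.

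\begin{lemma}\label{l:shadow}
Let $\Om\in\mathcal K_3$, and let $S$ be the orthogonal projection of $\overline\Om$ on a plane. Then its area satisfies $|S|\,\mu_1(\Om)\leq8\pi$.
\end{lemma}

\begin{proof}
Take the centroid of $\Om$ as origin and $\{z=0\}$ as the plane. The length $\ell(q)$ of the vertical chord of $\overline\Om$ through $q\in S$ is concave. Let $H=\ell(q_0)$ be its maximum. For $0<s<1$ the set $S_s=\{\ell\geq(1-s)H\}$ contains $(1-s)q_0+sS$, so $A(s):=|S_s|/|S|\geq s^2$. Consequently
\begin{align*}
\int_0^1A^2-\frac12\int_0^1A&=\int_0^1\Big(A-\frac14\Big)^2-\frac1{16}\\
&\geq\int_{1/2}^1\Big(s^2-\frac14\Big)^2ds-\frac1{16}=\frac1{60}>0 .
\end{align*}
Among plane sets of given area, the disk centered at the origin minimizes the integral of $x^2+y^2$. Thus $\int_{S_s}(x^2+y^2)\geq|S_s|^2/(2\pi)$. The test functions $x$ and $y$ have mean zero on $\Om$, and so
\[
\mu_1(\Om)\leq\frac{2|\Om|}{\int_\Om(x^2+y^2)}
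=\frac{2\int_0^1|S_s|\,ds}{\int_0^1\int_{S_s}(x^2+y^2)\,dx\,dy\,ds}
\leq\frac{4\pi}{|S|}\,\frac{\int_0^1A}{\int_0^1A^2}\leq\frac{8\pi}{|S|}.\qedhere
\]
\end{proof}

We can now prove the remaining theorems. Recall that volume and perimeter are continuous on all compact convex sets, provided that the perimeter of a set contained in a hyperplane is defined as twice its $(d-1)$-dimensional measure. In particular $P\to2$ along a collapsing sequence in the plane.

\begin{theorem}\label{t:Pmin}
For every $k\geq2$, the functional $P^2\mu_k$ attains its infimum on $\mathcal K_2$.
\end{theorem}

\begin{proof}
Only the case of a collapsing minimizing sequence needs attention. By Lemma \ref{l:low}, the infimum is then at least $4k^2\pi^2$. But $P(Q)^2\mu_k(Q)\leq4k^2\pi^2$ by \eqref{e:square}, so in this case the square is a minimizer.
\end{proof}

The comparison domains in the last three proofs are those of \cite{BHM}.

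\begin{theorem}\label{t:Pmax}
For every $k\geq1$, the functional $P^2\mu_k$ attains its supremum on $\mathcal K_2$.
\end{theorem}

\begin{proof}
If a maximizing sequence collapses, the supremum is at most $4(k+1)^2\pi^2$ by Lemma \ref{l:up}. The rectangle $(0,k)\times(0,1)$ has $P=2(k+1)$ and $\mu_k=\pi^2$, so in this case it is a maximizer.
\end{proof}

\begin{theorem}\label{t:P3}
The functional $P\mu_1$ attains its supremum on $\mathcal K_3$.
\end{theorem}

\begin{proof}
Suppose that a maximizing sequence $\Om_n$ collapses to $K$, and let $S_n$ be the projection of $\overline\Om_n$ on a plane containing $K$. If $|K|$ denotes the area of $K$, then $|S_n|\to|K|$ and $P(\Om_n)\to2|K|$. When $|K|=0$, Lemma \ref{l:up} gives $P(\Om_n)\mu_1(\Om_n)\to0$. When $|K|>0$, Lemma \ref{l:shadow} gives $\limsup P(\Om_n)\mu_1(\Om_n)\leq16\pi$. Both are impossible, because the cube has $P\mu_1=6\pi^2>16\pi$.
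\end{proof}

\begin{theorem}\label{t:no}
For $d\geq3$ and $k\geq1$, the functional $P^{2/(d-1)}\mu_k$ does not attain its infimum on $\mathcal K_d$.
\end{theorem}

\begin{proof}
The functional is positive. Its infimum is zero, since the boxes $(0,1)\times(0,\varepsilon)^{d-1}$ have $\mu_k\leq k^2\pi^2$ and $P=O(\varepsilon^{d-2})$ as $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} B. Bogosel, A. Henrot, M. Michetti, \emph{Optimization of Neumann eigenvalues under convexity and geometric constraints}, SIAM J. Math. Anal. 56 (2024), 7327--7349. Numbering as in arXiv:2402.04117.

\bibitem{CFHLLS} L. Cavallina, K. Funano, A. Henrot, A. Lemenant, I. Lucardesi, S. Sakaguchi, \emph{Two extremum problems for Neumann eigenvalues}, arXiv:2312.13747.

\bibitem{HM} A. Henrot, M. Michetti, \emph{Optimal bounds for Neumann eigenvalues in terms of the diameter}, arXiv:2211.16849.

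\bibitem{Hu1} Q. Hu, \emph{Multiple eigenvalues and the width}, arXiv:2512.15050.

\bibitem{Hu2} Q. Hu, \emph{A quadratic comparison of Neumann eigenvalues on thin convex domains in arbitrary dimension}, arXiv:2609.13710.

\bibitem{Jer} D. Jerison, \emph{Locating the first nodal line in the Neumann problem}, Trans. Amer. Math. Soc. 352 (2000), 2301--2317.

\bibitem{Kr} P. Kr\"oger, \emph{On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space}, Proc. Amer. Math. Soc. 127 (1999), 1665--1669.

\bibitem{LSW} X. Li, J. Sun, K. Wang, \emph{Minimum-area enclosing rectangles and the first Neumann eigenvalue of planar convex domains}, arXiv:2610.23439.

\bibitem{PW} L. E. Payne, H. F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960), 286--292.

\bibitem{Polya} G. P\'olya, \emph{On the eigenvalues of vibrating membranes}, Proc. London Math. Soc. (3) 11 (1961), 419--433.

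\bibitem{Ross} M. Ross, \emph{The Lipschitz continuity of Neumann eigenvalues on convex sets}, Hokkaido Math. J. 33 (2004), 369--381.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{WX} H. Wang, G. Xu, \emph{The first Neumann eigenvalue and the width}, arXiv:2407.13984.

\end{thebibliography}
\end{document}
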